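\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\setlist{itemsep=2pt,topsep=4pt}

\newcommand{\kr}{\mathsf{r}}
\newcommand{\kw}{\mathsf{w}}
\newcommand{\ku}{\mathsf{u}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\nat}{\langle\mathbb{N}\rangle^{\kr}}
\newcommand{\pr}{{\upharpoonright}}

\title{The Weakest Failure Patterns for\\ Fault-Tolerant Multiparty Session Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fault-tolerant multiparty session types leave the behaviour of failures to failure patterns: predicates that decide when a process may crash, a message may be lost, or a reception may be skipped. Peters, Nestmann, and Wagner study progress under one list of requirements on these predicates and ask for minimal ones.

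We answer this question for all failure patterns that depend on the observable history of a session. We give six independent conditions that are necessary and sufficient for the liveness of all well-typed sessions. Restricted to finite straight-line protocols, the same conditions characterise progress. They imply session fidelity and error-freedom, and they show that no such pattern can make branching tolerate message loss. For patterns that observe a single link, progress reduces to a table with six rows. As an application, we obtain liveness for unreliable communication from sequence numbers and a failure detector without any accuracy.
\end{abstract}

\section{Introduction}

Multiparty session types (MPST) describe a protocol by a global type, project it to local types, and check each process against its local type \cite{HYC16}. Well-typed processes follow the protocol and do not get stuck. Distributed algorithms need such guarantees in the presence of crashes and lost messages. Their designers state what they expect from the environment as system requirements, for instance by failure detectors \cite{CT96}. The weaker these requirements are, the more systems can run the algorithm. For consensus, the weakest failure detector is known \cite{CHT96}.

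Peters, Nestmann, and Wagner \cite{PNW23} bring this style of reasoning to MPST. In their fault-tolerant variant (FTMPST), every reduction that involves a failure is guarded by an abstract \emph{failure pattern}. Their main theorems state subject reduction and progress under six requirements on the patterns. They leave open which requirements are necessary, and whether branching can be extended to message loss.

We determine the weakest requirements. Three conditions restrict the failures that may happen. Three more require a reaction to a failure, but only if a receiver waits for a message that has already been sent or whose sender has crashed. Together they imply \emph{liveness}: in every fair run, also of a recursive protocol, every participant that does not crash performs all of its actions, unless the session is held up from outside. This direction holds whatever the patterns depend on.

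Conversely, let a pattern be an arbitrary function of the history of a session, including time and the traffic on all links. Then each of the six conditions is necessary. If the pattern permits just one event that violates one of the first three, we construct a finite well-typed system that reproduces the history up to this event and then deadlocks. Hence a pattern that guarantees progress also guarantees session fidelity and error-freedom, and it never drops a branching message addressed to a live receiver.

\subsection{Related Work}

The closest work is \cite{PNW23}, from which we take the calculus, the three kinds of interaction, and the idea of proving progress by looking at a minimal outstanding action. Bartl, Linne, and Peters \cite{BLP25} add loops with global escapes and thereby address a different question of \cite{PNW23}. We do not treat these loops.

Other approaches fix the behaviour of failures. Barwell et al.\ \cite{BSYZ22,BHYZ25} prove liveness for crash-stop failures with accurate detection and lossless links. Le Brun and Dardha \cite{LD23} handle message loss by time-out branches. Bocchi et al.\ \cite{BHVT26} express time-outs by mixed choice and purge stale messages at runtime, which resembles our fifth condition. Exact characterisations in this area usually concern protocols, as in \cite{PY26}. Li and Wies \cite{LW26} characterise implementability for all network architectures that satisfy certain axioms on buffers. In contrast, we fix the type system and characterise the admissible failures. We are not aware of an earlier result of this kind.

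Coinductive projection and the use of fairness for lock-freedom follow van Glabbeek, H\"ofner, and Horne \cite{GHH21}. Proposition~\ref{prop:committed} adapts the characteristic global types of Ghilezan et al.\ \cite{GJPSY19}. Proposition~\ref{prop:undecidable} uses the known encodings of queue machines by communicating automata and session types \cite{BZ83,BCZ17}.

\subsection{Summary}

Section~\ref{sec:informal} recalls the requirements of \cite{PNW23} and shows by examples that they need one correction and can otherwise be relaxed. Sections~\ref{sec:types} and~\ref{sec:semantics} define types, processes, and runs. Section~\ref{sec:conditions} states the six conditions and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:local} derives explicit criteria for patterns that observe one link and shows the limits of such criteria. Section~\ref{sec:example} applies the results to sequence numbers and failure detectors.

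\section{Requirements on Failures}
\label{sec:informal}

FTMPST have three kinds of interaction. \emph{Strongly reliable} interactions ($\kr$) are those of standard MPST. A \emph{weakly reliable} interaction ($\kw$) broadcasts a branch label, and its receivers have a default branch in case the sender crashes. An \emph{unreliable} interaction ($\ku$) transmits a labelled value that may be lost, and its receiver has a default value. We say \emph{reliable}, \emph{weak}, and \emph{unreliable} for short, and call the first two kinds \emph{protected}. To \emph{skip} an input is to continue with its default.

The requirements in \cite[Section~5]{PNW23} are the following.
\begin{enumerate}[label=(P\arabic*)]
\item A process may crash only if it has no reliable prefix and no delegation prefix.
\item The reception of an unreliable message is always allowed.
\item On each link, messages with a given label may be dropped iff inputs with this label may be skipped.
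\item After a crash of $p$, the unreliable and weak inputs from $p$ may eventually be skipped.
\item After a crash of $q$, the unreliable messages to $q$ may eventually be dropped.
\item A weak input may be skipped only if its sender has crashed and the queue is empty.
\end{enumerate}

Two of them have to be read with care. Consider the global type
\[
1\to\{2\}:\bigl\{\,a^{\kw}.\End,\quad d^{\kw}.\,1\to\{2\}:\nat.\End\,\bigr\}
\qquad\text{with default } d .
\]
The process that selects $a$ and stops is well-typed for role~1, because the typing rule for selection checks only the selected branch. It has no reliable prefix, so (P1) lets it crash before the selection. Role~2 then skips to $d$ and waits for a number forever. This deadlock is compatible with (P1)--(P6). The step that fails in \cite{PNW23} is the case (\textsf{Crash}) of subject reduction, which concludes that the type of a process without reliable prefixes has none either. The repair is to read (P1) as a requirement on the \emph{type} of the crashing process.

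Next consider $1\to\{2\}:\ell^{\ku}.\,1\to\{2\}:\nat.\End$. Suppose that skipping and dropping $\ell$ are both allowed for an initial period and both forbidden afterwards, so that (P3) holds at every moment. If role~2 skips during this period and role~1 sends after it, the message $\ell$ blocks the number behind it forever. So (P3) needs permissions that are never withdrawn, as the proof in \cite{PNW23} implicitly assumes.

With this reading, however, (P3) is restrictive. Once a receiver may skip $\ell$ on a false suspicion, the medium may lose every later message with label $\ell$. This excludes lossless links with an inaccurate failure detector, which is the standard model of \cite{CT96}. The conditions below admit it.

\section{Types and Processes}
\label{sec:types}

We present the calculus of \cite{PNW23} in unfolded form. Recursion is replaced by infinite trees, conditionals are evaluated, binders are functions, and restriction is replaced by fresh names. Our results apply to a term of the finite syntax whenever its unfolding is typable as defined below. Runtime information in labels can be put into payloads.

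Roles $p,q,\ldots$ are natural numbers and sorts $S$ are non-empty sets of values. Every label $\ell$ has a fixed sort $S_\ell$. \emph{Tags} $t$, \emph{global types} $G$, and \emph{local types} $T$ are given by
\begin{align*}
t &::= \langle S\rangle^{\kr} \mid \langle T\rangle^{\kr} \mid \ell^{\kr} \mid \ell^{\kw} \mid \ell^{\ku}\\
G &::= \End \mid p\to R:\{t_i.G_i\}_{i\in I}\\
T &::= \End \mid R!\{t_i.T_i\}_{i\in I} \mid p?\{t_i.T_i\}_{i\in I}
\end{align*}
Types are possibly infinite trees over finitely many roles. The tag $\langle T\rangle^{\kr}$ stands for delegation. A choice has a single tag, or finitely many distinct tags that are all of the form $\ell^{\kr}$ or all of the form $\ell^{\kw}$. The set $R$ of receivers is non-empty, does not contain the sender, and is a singleton unless the choice is weak. A weak interaction and a weak input mark one branch as their \emph{default}. A weak output marks a non-empty set of branches as its \emph{possible defaults}.

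A \emph{default path} of a local type is a path that takes a possible default at every weak output. A local type is \emph{committed} if some default path contains a reliable output or a delegation input. Types without reliable prefixes are uncommitted, but so are many others. For example, reliable inputs of values do not count, and neither does anything behind a weak output of a label that is not a possible default.

\subsection{Projection}

\begin{defi}[Projection]
``$T$ is a projection of $G$ on $p$'' is the largest relation with the following property. If $p$ does not occur in $G$, then $T=\End$. Otherwise $p$ occurs on every maximal path of $G=p'\to R:\{t_i.G_i\}_{i\in I}$, and one of the following holds.
\begin{enumerate}
\item $p=p'$ and $T=R!\{t_i.T_i\}_{i\in I}$, where the default of $G$, if any, is a possible default of $T$.
\item $p\in R$ and $T=p'?\{t_j.T_j\}_{j\in J}$ with $J\supseteq I$, where $T$ has the same default as $G$, if any.
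\item $p\notin R\cup\{p'\}$ and $T$ is a projection of every $G_i$ on $p$.
\end{enumerate}
In the first two cases, $T_i$ has to be a projection of $G_i$ on $p$ for all $i\in I$.
\end{defi}

The inclusion $J\supseteq I$ accounts for the merging of branches. The independent composition of two closed global types is covered by alternating their interactions, which preserves their projections.

A path $\pi$ of $G$ is a sequence of interactions $p\to R:t$. We call its indices \emph{positions}, and write $\pi\pr p$ for the sequence of \emph{actions} $R!t$ and $p'?t$ in which $p$ takes part. Let $T$ be a projection of $G$ on $p$. Induction on the length of $\pi$ gives:
\begin{equation}
\label{eq:proj}
\text{if a finite path $\pi$ leads from $G$ to $G'$, then $\pi\pr p$ leads from $T$ to a projection of $G'$ on $p$.}
\end{equation}

\subsection{Typing}

An \emph{endpoint} $c=s[p]$ consists of a session name and a role. A \emph{message} $m=t(v)$ consists of a tag and a payload. The payload is a value in $S$ for $\langle S\rangle^{\kr}$, a value in $S_\ell$ for $\ell^{\ku}$, an endpoint for $\langle T\rangle^{\kr}$, and empty otherwise. Environments $\Delta$ assign local types to finitely many endpoints. Assignments of $\End$ are omitted, and $\Delta\cdot\Delta'$ is disjoint union. Let $\own(m)=c{:}T$ if $m=\langle T\rangle^{\kr}(c)$, and $\own(m)=\emptyset$ otherwise. Every shared channel $a$ has a global type $G^a$ with fixed projections $T^a_p$.

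Well-typed processes are generated coinductively by the following rules, where every infinite branch has to pass infinitely many prefixes.
\[
\frac{}{\mathbf 0\triangleright\emptyset}
\qquad
\frac{P\triangleright\Delta\quad Q\triangleright\Delta'}{P\mid Q\triangleright\Delta\cdot\Delta'}
\qquad
\frac{F(s)\triangleright\Delta\cdot s[p]{:}T^a_p\ \text{ for all fresh } s}{a[p].F\triangleright\Delta}
\]
\[
\frac{m\text{ has tag }t_j\qquad P\triangleright\Delta\cdot c{:}T_j}
{c!R\langle m\rangle.P\triangleright\Delta\cdot\own(m)\cdot c{:}R!\{t_i.T_i\}_{i\in I}}
\]
\[
\frac{F(m)\triangleright\Delta\cdot\own(m)\cdot c{:}T_i\ \text{ for all $i\in I$ and all $m$ with tag $t_i$}}
{c?p(F,m_0)\triangleright\Delta\cdot c{:}p?\{t_i.T_i\}_{i\in I}}
\]
In the last rule, $m$ ranges over the messages for which the union is defined. The default message $m_0$ is absent for a reliable input, has the only tag of an unreliable input, and has the default tag of a weak input. The endpoint $c$ is the \emph{subject} of the prefix. A \emph{system} is a process $P\triangleright\emptyset$ with a fixed typing derivation.

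\section{A Semantics with Histories}
\label{sec:semantics}

A \emph{thread} is a prefixed process together with its derivation. A state consists of finitely many threads, a set of crashed endpoints, and a FIFO queue for every \emph{link} $(p,q)$, $p\neq q$, of every open session. Parallel compositions are split into threads and $\mathbf 0$ is discarded. The steps are listed in Figure~\ref{fig:steps}.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lp{9.2cm}l}
Step & Effect & Event in $s$\\ \hline
(\textsf{Init}) & Threads $a[p].F_p$, one for each role of $G^a$, become $F_p(s)$ for a fresh $s$ with empty queues. & \\
(\textsf{Send}) & $s[p]!R\langle m\rangle.P$ becomes $P$, and $m$ is appended to the queue $(p,q)$ for all $q\in R$. & $\mathsf{send}(p,R,m)$\\
(\textsf{Get}) & $s[q]?p(F,m_0)$ removes the head $m$ of the queue $(p,q)$ and becomes $F(m)$, if its type offers the tag of $m$. & $\mathsf{get}(p,q,m)$\\
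(\textsf{Skip}) & $s[q]?p(F,m_0)$ becomes $F(m_0)$. Here $x$ is the label if the input is unreliable, and $x=\kw$ if it is weak. & $\mathsf{skip}(p,q,x)$\\
(\textsf{Drop}) & The head $m$ of the queue $(p,q)$ is removed. & $\mathsf{drop}(p,q,m)$\\
(\textsf{Crash}) & Some threads are removed and the endpoints in their environments crash. $X$ is the set of the affected roles of $s$, and $Y\subseteq X$ is the set of those with a committed type. & $\mathsf{crash}(X,Y)$\\
(\textsf{Idle}) & Nothing changes. & $\tick$
\end{tabular}
\caption{Steps and their Events.}
\label{fig:steps}
\end{figure}

A step replaces typing judgements by their premises, and delegation moves an endpoint between an environment and a message. Thus every endpoint is held in at most one place, and the \emph{actions} that a role performs trace a path in its projection. The node reached is its \emph{current type}. A skip counts as the input of the default message.

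We deviate from \cite{PNW23} in two respects. First, (\textsf{Drop}) applies to all messages, so that we can ask whether protected messages may be lost. Second, (\textsf{Get}) checks the tag. Say that a state has a \emph{mismatch} if the current type of a role $q$ that has not crashed is a protected input from $p$, and the first protected message in the queue $(p,q)$ has a tag that this input does not offer. In states without a mismatch, (\textsf{Get}) agrees with the untyped reception rules of \cite{PNW23}. Subject reduction for the untyped rules therefore follows from the absence of mismatches.

The \emph{history} of a session has one event for every step after its initialisation. Steps that do not concern the session appear as $\tick$, and a delegation message appears as $\nat(0)$. The history determines the elapsed time, the crashed roles, and the contents of the queues.

\begin{defi}[Failure Pattern]
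The \emph{guarded} events are crashes, skips, drops, and gets of unreliable messages. A \emph{failure pattern} $\Phi$ is any set of pairs $(h,e)$ of a finite history and a guarded event. We say that $\Phi$ \emph{allows} $e$ after $h$. A step is \emph{enabled} if all of its guarded events are allowed after the current histories of their sessions. A \emph{$\Phi$-run} is a sequence of enabled steps of a system.
\end{defi}

A pattern need not be computable. A nondeterministic oracle, such as a failure detector, is a family of patterns with one member for each of its behaviours. A pattern does not see the code. Its only further information about types is the set $Y$, which takes the place of the test in (P1).

An infinite run is \emph{fair} if no (\textsf{Send}), (\textsf{Get}), or (\textsf{Skip}) of an endpoint and no (\textsf{Drop}) of a queue is enabled from some point on without being taken again. Crashes are never forced.

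A role \emph{waits forever} if it never crashes, performs only finitely many actions, and its final type is not $\End$. Such a role is \emph{obstructed} if, after its last action, its endpoint never becomes the subject of the prefix of a thread. Otherwise it stays the subject of that prefix forever. Obstruction comes from the interleaving of endpoints within threads and from delegation. It does not occur in a system with one session and one thread per role. As in \cite{PNW23}, it has to be excluded by other means, for instance by an interaction type system \cite{BCD08}.

\begin{defi}[Liveness and Progress]
A session is \emph{live} in a run if none of its roles waits forever. It is \emph{deadlocked} if it is not live and has only finitely many events other than $\tick$. A pattern $\Phi$ \emph{guarantees liveness} if, in every fair $\Phi$-run, every session without obstructed roles is live. It \emph{guarantees progress} if no such session is deadlocked.
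\end{defi}

\section{The Weakest Conditions on Failure Patterns}
\label{sec:conditions}

Number the messages that $p$ sends to $q$ consecutively, and likewise the inputs of $q$ from $p$. The next input of $q$ from $p$ is \emph{overdue} if $p$ has crashed or has already sent the message with the same number. An overdue input stays overdue until it is performed.

\begin{condition}[Failure Pattern]
\label{cond:main}
For a session in a run we require:
\begin{enumerate}[label=(C\arabic*)]
\item No role crashes while its type is committed.
\item A role $q$ skips a weak input from $p$ only if $p$ has crashed and the queue $(p,q)$ holds no weak message.
\item A protected message is dropped only if its receiver has crashed.
\end{enumerate}
If the run is fair, we also require for all roles $p$ and all roles $q$ that are not obstructed:
\begin{enumerate}[label=(C\arabic*),start=4]
\item $q$ does not wait forever at an overdue unreliable input from $p$.
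\item $q$ does not wait forever at an overdue protected input from $p$ while an unreliable message stays at the head of the queue $(p,q)$.
\item $q$ does not wait forever at a weak input from $p$ while $p$ has crashed and the queue $(p,q)$ stays empty.
\end{enumerate}
\end{condition}

None of these conditions mentions the global type. Unreliable messages may be lost, refused, or skipped without restriction, as long as (C4) and (C5) hold.

\subsection{Sufficiency}

The two results of this subsection concern single runs. They remain valid if the guards depend on arbitrary information, such as the processes themselves.

Given a path $\pi$, a role \emph{performs position $n$} if it takes part in the $n$-th interaction and performs at least as many actions as it has in the first $n$ interactions.

\begin{lem}[Session Fidelity and Error-Freedom]
\label{lem:fidelity}
Let a session satisfy (C2) and (C3) in a finite or infinite run. Then its global type has a maximal path $\pi$ with the following properties.
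\begin{enumerate}[label=(F\arabic*)]
\item The actions of each role $p$ form a prefix of $\pi\pr p$. Its current type is $\End$ iff it has performed all of $\pi\pr p$.
\item At every weak position that the sender does not perform, $\pi$ takes the default.
\item A receiver that performs a protected position either consumes the message sent at this position, or skips after the sender has crashed without performing it.
\item Suppose that $q$ has not crashed and its next position $n$ is a protected input from $p$. Then the queue $(p,q)$ holds a protected message iff $p$ has already performed $n$, and the first such message is the one sent at $n$.
\end{enumerate}
In particular, the session never has a mismatch.
\end{lem}

\begin{proof}
We construct $\pi$ by induction on positions, with the whole run in view. Assume that the positions below $n$ are chosen, that the actions of each role agree with them as far as they are performed, and that (F2)--(F4) hold for them. If the subtree reached is $\End$, we stop. Otherwise let it be $p\to R:\{t_i.G_i\}_{i\in I}$.

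If $p$ performs position $n$, then by \eqref{eq:proj} its type at that moment is a projection of this subtree. So its action is $R!t_i$ for some $i\in I$, and we let $\pi$ take branch $i$. If $p$ does not perform $n$, we take the default if there is one, and any branch otherwise. This gives (F2) and agreement for $p$.

Now let $q\in R$. By \eqref{eq:proj}, its type after its positions below $n$ is an input from $p$ that offers all $t_i$ and has the same default. If the interaction is unreliable, there is only one tag and nothing to show. So let it be protected, and consider a moment at which $q$ has not crashed and has performed exactly its positions below $n$.

By (F3), every protected message that $q$ has consumed from $p$ was sent at a position below $n$. Conversely, every protected message that $p$ sends to $q$ at a position below $n$ has been consumed, because $q$ has performed this position and cannot have skipped it. By (C3), no protected message to $q$ has been dropped. Hence the protected messages in the queue are exactly those that $p$ has sent to $q$ after its positions below $n$. The first action of $p$ after these positions is position $n$. This proves (F4).

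Suppose that $q$ performs $n$. If it does so by (\textsf{Get}), then by (F4) it consumes the message of position $n$, whose tag is the one chosen for $\pi$. If it does so by (\textsf{Skip}), then by (C2) $p$ has crashed and the queue holds no weak message. By (F4), $p$ has not performed $n$, and it never will. So $\pi$ takes the default, as $q$ does. This gives (F3) and agreement for $q$, and completes the induction.

Finally, if a role has a next position, its type is not $\End$ by \eqref{eq:proj}. If it has performed all of its positions, its type is a projection of a subtree that has a maximal path without this role. So its type is $\End$ and it performs no further action. This proves (F1). Mismatches are excluded by (F4) and \eqref{eq:proj}.
\end{proof}

Equal numbers on a link belong to the same position of $\pi$. Moreover, (F2) and \eqref{eq:proj} imply:
\begin{equation}
\label{eq:default}
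\text{the actions in $\pi\pr p$ that $p$ never performs form a default path of its final type.}
\end{equation}
Call a position \emph{outstanding} if one of its participants never crashes and does not perform it. By (F1), a session is live iff no position is outstanding.

\begin{thm}[Liveness]
\label{thm:live}
Let a session satisfy (C1)--(C6) in a fair run. If there is an outstanding position, then a participant that fails to perform the first such position is obstructed. In particular, if no role is obstructed, then every role $p$ that does not crash performs all of $\pi\pr p$.
\end{thm}

\begin{proof}
Let $n$ be the first outstanding position, with sender $p$. A participant that neither crashes nor performs $n$ has performed all of its earlier positions, so it waits forever at $n$. Assume that no such participant is obstructed.

If $p$ were such a participant, its (\textsf{Send}) would be enabled forever, contrary to fairness. So $p$ performs $n$ or crashes. Hence some receiver $q$ waits forever at $n$, and its input is eventually overdue. By (C4), the input is protected. We distinguish two cases.
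\begin{description}
\item[Case $p$ performs $n$.] By (F4), the message of position $n$ stays in the queue $(p,q)$ forever, and the finitely many messages in front of it are unreliable. So eventually the head of the queue no longer changes. By (C5), this head is not unreliable. It is therefore the message of position $n$. Then (\textsf{Get}) is enabled forever, because it is not guarded for protected messages. This contradicts fairness.
\item[Case $p$ crashes without performing $n$.] By (C1) and \eqref{eq:default}, position $n$ is not reliable. So it is weak. The queue receives no messages after the crash, and by (F4) it holds only unreliable ones while $q$ waits at $n$. Eventually it no longer changes. By (C5) it is then empty, which contradicts (C6).\qedhere
\end{description}
\end{proof}

\subsection{Necessity}

We show that a pattern cannot distinguish a session from a straight-line protocol.

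\begin{defi}[Script]
A \emph{script} is a finite or infinite sequence of entries $p\to R:m$ over finitely many roles, where $m$ is not a delegation message. Its global type performs the entries in order. A weak entry with label $\ell$ becomes a choice between $\ell$ and a default $d\neq\ell$, both of which continue with the rest of the script. All other entries have one branch. The system of the script has one thread per role. This thread joins the session, sends the messages of its entries, and ignores what it receives.
\end{defi}

Since both branches of a weak entry have the same continuation, all projections exist, and we mark only $d$ as a possible default. A role of a script is committed iff it still has to send a reliable message.

\begin{lem}[Replay]
\label{lem:replay}
Let a session satisfy (C1)--(C3) in a $\Phi$-run, and let $\pi$ be as in Lemma~\ref{lem:fidelity}. Then some script has a $\Phi$-run with the same history, in which at all times the roles are at the same positions and the queues have the same contents, up to the display of delegation messages. The script can be chosen finite if the history has finitely many events other than $\tick$. If the given run is fair and no role of the session is obstructed, then the new run is fair.
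\end{lem}

\begin{proof}
Take a prefix of $\pi$ that contains every position performed by some role and the first unperformed position of every role that has one. If there are finitely many events other than $\tick$, a finite prefix suffices. Turn each position into an entry. Its message is the one actually sent, or any message with the right tag if none is sent. Replace delegation messages by $\nat(0)$.

We replay the events in order, using (\textsf{Idle}) for $\tick$. The guards agree because the histories do. Sends and drops are possible by construction. A get is possible because the head of the queue has the label of the input if it is unreliable, and is the message of the same position if it is protected, by (F3). A weak skip enters the default branch of the script, which has the same continuation, and the event does not show the label. A role that crashes has a type other than $\End$. So it has a further position, and hence a thread, in the script. By (C1) and \eqref{eq:default}, it has no reliable output left. Thus $Y=\emptyset$ in both runs.

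For fairness, suppose that a step of the new run is enabled forever from some point on and not taken. If it is a drop, the same holds in the given run. Otherwise its role waits forever in both runs. As this role is not obstructed, it is eventually the subject of a prefix in the given run. The same step is then enabled forever there; for a get of a protected message this follows from (F4). Both cases contradict the fairness of the given run.
\end{proof}

\begin{thm}[Necessity]
\label{thm:necessity}
Suppose that some $\Phi$-run violates (C1), (C2), or (C3). Then:
\begin{enumerate}
\item a $\Phi$-run of a finite script violates one of these conditions, and
\item a finite system with one session and one thread per role has a fair $\Phi$-run in which the session is deadlocked.
\end{enumerate}
\end{thm}

\begin{proof}
Take a session with a violation, and let $he$ be the shortest violating prefix of its history. Apply Lemma~\ref{lem:replay} to the run up to $h$. This gives a finite script $W$ with a run whose history is $h$. We construct a finite system that has the history $he$ and a role that cannot terminate in any continuation without crashes.
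\begin{description}
\item[Case $e=\mathsf{crash}(X,Y)$ with $Y\neq\emptyset$.]
Let $z$ be a new role. Append to $W$ an entry $p\to\{z\}:\nat(0)$ for every $p\in Y$. None of these roles has crashed in $h$, so $h$ is still a history. After $h$, all roles in $X$ have a thread. Those in $Y$ are committed, and those in $X\setminus Y$ are uncommitted by \eqref{eq:default}. So the script can continue with $e$, which proves (1). Afterwards $z$ waits for a reliable message that is never sent.

\item[Case $e$ is a skip or a drop on a link $(p,q)$.]
Then $q$ has not crashed. The script can continue with $e$, since positions and queues agree. This proves (1).

For (2), let $K$ be the set of weak entries of $W$ from $p$ that have $q$ among their receivers. If $p$ has crashed in $h$, keep in $K$ only the entries that $p$ has performed. At the start of the default branch of each entry in $K$, insert a \emph{trap}: the interaction $p\to\{q\}:\nat$. Extend the thread of $q$ by the corresponding inputs. The thread of $p$ is unchanged, because it never selects a default. Both $p$ and $q$ take part in the modified branchings, and the projections on the other roles are unchanged. So the modified system is well-typed.

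It still has the history $he$. Indeed, by (F3), $q$ enters no trap during $h$. If $p$ crashes in $h$, it has passed all entries in $K$, so the traps do not make it committed.

Let $N$ be the number of reliable entries from $p$ to $q$ in $W$. In any run that extends $he$, role $p$ sends at most $N$ reliable and at most $|K|$ weak messages to $q$. To terminate, $q$ has to consume at least $N+1$ reliable messages if it enters a trap. If it enters none, it has to consume $N$ reliable and $|K|$ weak messages. Hence $q$ cannot terminate once it has entered a trap, or once a protected message from $p$ to $q$ has been dropped.

If $e$ violates (C3), it is such a drop. If $e$ violates (C2), then $p$ has not crashed or the queue holds a weak message. In the latter case $p$ has performed the skipped position, by (F4). In both cases this position is in $K$, so $e$ leads $q$ into a trap.
\end{description}
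Continue the run without crashes. Take a step other than (\textsf{Idle}) whenever one is enabled, and idle otherwise. The system is finite, so eventually no such step is enabled any more. The run is fair, and $z$ or $q$ waits forever.
\end{proof}

The counting argument uses only that reliable inputs consume reliable messages and weak inputs consume weak ones. So it does not depend on the tag check in (\textsf{Get}).

\subsection{Characterisation}

\begin{thm}[Weakest Failure Patterns]
\label{thm:main}
Let $\Phi$ be a failure pattern.
\begin{enumerate}
\item $\Phi$ guarantees liveness iff all $\Phi$-runs of scripts satisfy (C1)--(C6).
\item $\Phi$ guarantees progress iff all $\Phi$-runs of finite scripts satisfy (C1)--(C6).
\end{enumerate}
In either case, every session of every $\Phi$-run satisfies (C1)--(C3) and (F1)--(F4), and never has a mismatch.
\end{thm}

\begin{proof}
If $\Phi$ guarantees progress, and in particular if it guarantees liveness, then (C1)--(C3) hold in all $\Phi$-runs by Theorem~\ref{thm:necessity}(2). A violation of (C4), (C5), or (C6) in a fair run of a script exhibits a role that waits forever, and scripts have no obstructed roles. So the session is not live. If the script is finite, the session is deadlocked. This proves both implications from left to right.

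Conversely, let the runs of finite scripts satisfy the conditions. By Theorem~\ref{thm:necessity}(1), (C1)--(C3) hold in all $\Phi$-runs, and Lemma~\ref{lem:fidelity} gives the last claim. Consider a session without obstructed roles in a fair run. For (2), assume also that it has finitely many events other than $\tick$. Lemma~\ref{lem:replay} gives a fair run of a script, which is finite in case (2). In this run the same roles wait forever at the same inputs, with the same queues and the same history. So (C4)--(C6) carry over from the script to the given session, which is live by Theorem~\ref{thm:live}.
\end{proof}

Finite scripts and the systems in Theorem~\ref{thm:necessity} belong to the finite syntax of \cite{PNW23}. So part~(2) is unchanged if only systems of that syntax are admitted. By Theorems~\ref{thm:live} and~\ref{thm:necessity}, part~(1) then holds with the conditions required for all sessions without obstructed roles in the admitted systems.

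We can also state progress for whole systems. In a given state, a session $s$ \emph{depends on} a session $s'$ if an endpoint of $s$ lies in a queue of $s'$, or is held by a thread whose subject is a different endpoint and belongs to $s'$.

\begin{cor}[Global Progress]
Let $\Phi$ guarantee progress, and let a fair $\Phi$-run only idle from some state on. If no thread of this state waits for an initialisation and the dependency relation is acyclic, then no thread is left.
\end{cor}

\begin{proof}
The receiver of an unconsumed delegation message has this input among its unperformed positions. By (C1) and \eqref{eq:default} it does not crash. So it waits forever, and by (C3) the message is not dropped.

If a thread is left, some session is not live. Choose such a session $s$ that depends on no such session. By progress, $s$ has an obstructed role. Its endpoint lies in a queue of a session $s'$, or is held by a thread whose subject is another endpoint, of a session $s'$. In both cases $s$ depends on $s'$ and a role of $s'$ waits forever. This contradicts the choice of $s$.
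\end{proof}

Recursion-free systems take only finitely many steps other than (\textsf{Idle}). So the corollary concerns \emph{all} of their fair runs, whereas the progress theorem of \cite{PNW23} asserts the existence of one terminating run.

\begin{prop}[Independence]
None of (C1)--(C6) follows from the other five.
\end{prop}

\begin{proof}
Let $\Phi_0$ allow crashes iff $Y=\emptyset$, weak skips iff (C2) permits them, drops iff the message is unreliable, and all unreliable gets and skips. Each of (C1)--(C3) is enforced by one of these guards. By fairness, (C4), (C5), and (C6) are enforced by the guards for unreliable skips, unreliable drops, and weak skips, respectively.

Allowing all crashes, all weak skips, or all drops thus violates only (C1), (C2), or (C3), respectively, already on a script with one entry. Forbidding unreliable skips violates only (C4): drop the message of a script with one unreliable entry. Forbidding drops violates only (C5): skip an unreliable entry that is followed by a reliable one. Forbidding weak skips violates only (C6): crash the sender of a single weak entry.
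\end{proof}

The necessity of (C1) is relative to the one bit that a pattern learns about the type of a crashing role. Apart from delegation, this bit is the right one: no committed type may crash in all protocols.

\begin{prop}[Committed Types]
\label{prop:committed}
Let $T$ be a committed local type without delegation, and let $p$ be a role that does not occur in $T$. There is a system with one session and one thread per role in which $p$ has type $T$, with the following property. If $p$ crashes before its first action and no other role crashes, then some role waits forever in every fair run that satisfies (C2) and (C3).
\end{prop}

\begin{proof}
Let $Q$ be the set of roles in $T$, and let $\gamma$ be a default path of $T$ that ends in its first reliable output. Define $G(\End)=\End$ and, corecursively,
\begin{align*}
G(R!\{t_i.T_i\}_{i\in I}) &= p\to R:\{t_i.N_i.G(T_i)\}_{i\in I} && \text{with } q=\min R,\\
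G(q?\{t_i.T_i\}_{i\in I}) &= q\to\{p\}:\{t_i.N_i.G(T_i)\}_{i\in I}.
\end{align*}
Here $N_i$ is the sequence of the interactions $q\to\{q'\}:\ell_i^{\kr}$ for all $q'\in Q\setminus\{q\}$, with distinct labels $\ell_i$. Weak inputs keep their default. For weak outputs choose a possible default, namely the one taken by $\gamma$ if the node lies on $\gamma$. Every role takes part in every block and learns its branch $i$. So all projections exist, and $T$ is a projection on $p$. Let the threads of the roles in $Q$ select along $\gamma$.

Suppose that no role waits forever. Then the roles in $Q$ perform all of their positions on the path $\pi$ of Lemma~\ref{lem:fidelity}. By their selections and (F2), $\pi$ follows $\gamma$ up to the reliable output of $p$. By (F3), the receiver of this output consumes a message that $p$ never sent, a contradiction.
\end{proof}

\section{Local Failure Patterns}
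\label{sec:local}

For patterns that treat each link separately, the conditions can be expressed directly in terms of the guards.

The \emph{link history} of $(p,q)$ keeps the sends from $p$ to $q$ without their other receivers, the gets, skips, and drops on $(p,q)$, and the crashes of $p$ and $q$. It replaces all other events by $\tick$. A pattern is \emph{local} if it allows a crash iff $Y=\emptyset$ and its guards on each link depend only on the history of this link. A script is \emph{one-way} if all of its entries have the same sender $p$ and the same single receiver $q$.

\begin{thm}[Local Patterns]
\label{thm:local}
A local pattern $\Phi$ guarantees progress iff the following holds for every finite history $h$ of a $\Phi$-run of a finite one-way script.
\begin{enumerate}
\item $h$ satisfies (C2) and (C3).
\item If, after $h$, the receiver has not crashed and is at an overdue input that matches a row of the table below, then one of the events in this row is allowed after $h\,\tick^k$ for all sufficiently large $k$.
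\end{enumerate}
\begin{center}
\upshape
\begin{tabular}{lll}
Input & Head of the queue & Events\\ \hline
unreliable & unreliable, same label & get, skip, drop\\
unreliable & unreliable, other label & skip, drop\\
unreliable & protected, or none & skip\\
reliable & unreliable & drop\\
weak & unreliable & skip, drop\\
weak & none & skip
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Let $\Phi$ guarantee progress. Then (1) holds by Theorem~\ref{thm:main}. For (2), if the sender has not crashed, cut the script after the last message sent in $h$. It still contains the input of the receiver, because this input is overdue. Now no (\textsf{Send}) is possible after $h$. By (1), a protected head cannot be dropped. So the row lists all steps other than crashes and idling that can become enabled. If each of them is forbidden for infinitely many $k$, then idling forever after $h$ is fair and the session is deadlocked.

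Conversely, assume (1) and (2). By Theorem~\ref{thm:main}, it suffices to check the conditions for a run of a finite script. (C1) holds by locality. Fix a link $(p,q)$. Keep the entries from $p$ that have $q$ among their receivers, make $q$ their only receiver, and append one unreliable entry. This is a one-way script. It can replay the link history of $(p,q)$: the guards agree by locality, the extra entry keeps the threads of $p$ and $q$ present for their crashes, and removing entries makes no role committed. So (1) gives (C2) and (C3) on this link.

If a fair run violates (C4), (C5), or (C6) on this link, its link history consists of a finite history $h$ followed by ticks, and the state after $h$ matches a row of the table. By (2), one step is enabled forever without being taken. This contradicts fairness.
\end{proof}

Progress is strictly weaker than liveness. Modify $\Phi_0$ by forbidding unreliable skips while an unreliable message is at the head of the queue. By Theorem~\ref{thm:local}, this pattern guarantees progress. But on an infinite script of unreliable entries, the run that alternates between sending and dropping is fair, and the receiver waits forever.

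\subsection{Lasting Permissions}

On a link, call an unreliable label \emph{soft} if from some point on it may always be skipped and dropped. Call it \emph{firm} if it is not soft, is never skipped or dropped, and from some point on may always be received.

\begin{lem}
\label{lem:soft}
Let a session satisfy (C1)--(C3) in a fair run. Suppose that every label on the link $(p,q)$ is soft or firm, and that all labels are soft if $p$ crashes. Then (C4) and (C5) hold on this link.
\end{lem}

\begin{proof}
Let $q$ be unobstructed and wait forever at an overdue input from $p$. By fairness, this input does not have a soft label, and no message with a soft label stays at the head of the queue. This settles the case that $p$ crashes.

Otherwise call protected inputs and messages firm as well. By (C2) and (C3), no firm input is skipped and no firm message is dropped. Firm inputs consume only firm messages, and soft inputs only soft ones. So the $k$-th firm input consumes the $k$-th firm message, and by (F1) both belong to the same position. The input of $q$ is overdue, so its message has been sent and is the first firm message in the queue. The finitely many soft messages in front of it are dropped. Then (\textsf{Get}) is eventually enabled forever, a contradiction.
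\end{proof}

\begin{cor}
Suppose that protected messages are never dropped and that permissions for unreliable labels are never withdrawn. Assume (P1) for types, (P3), (P4) with ``eventually'' read as ``from some point on'', and (P6). Instead of (P2), assume only that labels that never become skippable may always be received. Then (C1)--(C6) hold.
\end{cor}

\begin{proof}
(C1) follows from (P1), (C2) from (P6), and (C6) from (P4) and fairness. (C3) is assumed. By (P3), a label is soft if it ever becomes skippable and firm otherwise. By (P4), all labels are soft if the sender crashes. Now apply Lemma~\ref{lem:soft}.
\end{proof}

So the requirements of \cite{PNW23}, read as in Section~\ref{sec:informal}, are a special case of ours and yield liveness. Requirement (P5) is not needed. The weakening of (P2) is, for permissions given per label, the variant proposed in the conclusions of \cite{PNW23}.

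For the simplest patterns, (P3) turns out to be necessary. Call a local pattern \emph{static} if it treats protected messages and weak skips like $\Phi_0$, and its unreliable guards on each link are given by fixed sets of labels. These are $\mathit{Get}$, $\mathit{Skip}$, $\mathit{Drop}$ before the sender crashes, and $\mathit{Get}'$, $\mathit{Skip}'$, $\mathit{Drop}'$ afterwards. Let $\mathcal L$ be the set of all labels.

\begin{cor}[Static Patterns]
For a static pattern, guaranteeing progress and guaranteeing liveness are both equivalent to the following equations on every link:
\[
\mathit{Skip}=\mathit{Drop},\qquad \mathit{Get}\cup\mathit{Skip}=\mathcal L,\qquad \mathit{Skip}'=\mathit{Drop}'=\mathcal L .
\]
\end{cor}

\begin{proof}
The equations give liveness by Lemma~\ref{lem:soft} and Theorem~\ref{thm:live}, since (C1)--(C3) and (C6) hold as for $\Phi_0$. If an equation fails, one of the following one-way scripts deadlocks. We list their tags, and assume in each case that the earlier cases do not apply.
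\begin{itemize}
\item $\ell\in\mathit{Drop}\setminus\mathit{Skip}$: in the script $\ell^{\ku}$, send and drop the message.
\item $\ell\in\mathit{Skip}\setminus\mathit{Drop}$: in the script $\ell^{\ku},\nat$, send both messages and skip.
\item $\ell\notin\mathit{Get}\cup\mathit{Skip}$: in the script $\ell^{\ku}$, send the message.
\item $\ell\notin\mathit{Skip}'$: in the script $\ell^{\ku}$, crash the sender.
\item $\ell\notin\mathit{Drop}'$: in the script $\ell^{\ku},\nat,\ell^{\ku}$, send two messages, crash the sender, and skip.\qedhere
\end{itemize}
\end{proof}

\subsection{Limits}

One may wish for two refinements of Theorem~\ref{thm:main}: a decidable criterion for patterns with memory, and a decidable criterion for the systems that happen to survive a violation of the conditions. Neither exists.

A \emph{queue machine} has a finite control and a queue with a non-empty initial word. In each step it removes a letter and, depending on this letter and its state, appends a word and changes state. Queue machines simulate Turing machines by keeping the tape and an end marker in the queue (cf.\ \cite{BZ83,BCZ17}). So it is undecidable whether a queue machine $M$ whose queue never runs empty reaches its final state.

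\begin{prop}[Undecidability]
\label{prop:undecidable}
The following problems are undecidable.
\begin{enumerate}
\item Does a pattern given by a finite automaton on histories guarantee progress?
\item Can a given two-role system with finite syntax deadlock in a fair run, under the pattern that allows exactly the weak skips and the drops of weak messages?
\end{enumerate}
\end{prop}

\begin{proof}
(1) Use the letters of $M$ as unreliable labels on the link $(1,2)$, with sends for appending and drops for removing. Ignoring ticks, a finite automaton can check whether a history starts with the sends of the initial word and then follows the control of $M$ to the final state. Once this has happened, the pattern allows nothing. In all other situations it allows exactly the unreliable gets, skips, and drops.

Queues are FIFO, so the automaton can accept only a halting computation of $M$. If $M$ does not halt, (C1)--(C6) always hold. If $M$ halts, take the script of all letters that $M$ writes, including the initial word, and replay the computation. Then role~2 waits forever at its first input.

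(2) Let $G_1$ be the two-role global type in which role~1 runs the control of $M$. It appends letters by reliable selections and removes them by reliable branchings. In the final state it inputs a number from role~2. Let $G_2$ be the global type in which role~2 forever receives a letter and sends it back. Both types are regular. Consider $1\to\{2\}:\{\ell^{\kw}.G_1,\,d^{\kw}.G_2\}$ with default $d$, where role~1 selects $\ell$.

If role~2 receives $\ell$, the run satisfies all conditions and is live. Otherwise, by fairness, role~2 skips and the message is dropped. From then on role~1 reads its own outputs in order, so it simulates $M$. If $M$ does not halt, the run has infinitely many communications. If $M$ halts, role~1 waits for a number forever and role~2 runs out of letters, which is a deadlock.
\end{proof}

\section{Sequence Numbers and Failure Detectors}
\label{sec:example}

We return to the model of \cite{CT96} that (P3) excludes. Assume a failure detector with \emph{strong completeness}: a crashed role is eventually suspected forever by every role that does not crash. We assume nothing about accuracy.

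On a link $(p,q)$, let $\kappa$ be the number of messages removed from the queue and $\iota$ the number of inputs that $q$ has performed from $p$. The receiver can compare the two by means of sequence numbers. Let crashes, weak skips, and protected messages be treated as by $\Phi_0$. For unreliable communication, allow
\begin{itemize}
\item a get iff $\kappa=\iota$,
\item a drop at least if $\kappa<\iota$, that is, if the head of the queue is outdated, and
\item a skip at least if $\kappa>\iota$, that is, if the expected message is lost, or if $q$ suspects $p$.
\end{itemize}
Further unreliable drops and skips may be allowed at will. If there are none, the medium loses only messages whose input has already been skipped. Such patterns violate both (P2) and (P3).

\begin{thm}
Every such pattern guarantees liveness. Moreover, every message that is consumed is consumed by the input at its own position.
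\end{thm}

\begin{proof}
(C1)--(C3) and (C6) hold as for $\Phi_0$. The second claim follows from (F3) for protected messages and from the guard $\kappa=\iota$ for unreliable ones.

Let an unobstructed role $q$ wait forever at an overdue input from $p$. This input has number $\iota+1$. By (F3), all protected messages with numbers up to $\iota$ have been consumed. So whenever $\kappa<\iota$ and the queue is not empty, its head is unreliable and may be dropped. By fairness, such a head does not stay.

For (C5), let the input be protected and let an unreliable message stay at the head. Then $\kappa\geq\iota$, so message $\iota+1$ has been sent. It is protected, and it has been neither consumed nor dropped. So it is the head, a contradiction.

For (C4), let the input be unreliable. If $p$ crashes, or if $\kappa>\iota$ at some time, then the skip is eventually allowed forever. Otherwise message $\iota+1$ is sent and never removed, and the messages in front of it are dropped. Then $\kappa=\iota$ and the head has the label of the input, so the get is allowed forever. Both cases contradict fairness. Theorem~\ref{thm:live} completes the proof.
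\end{proof}

The second claim matters for round-based algorithms such as the rotating coordinator, which reuse their labels in every round. An acknowledgement from an old round is never mistaken for a current one.

Weak branching is different. Let $G=p\to\{q\}:\{\mathit{alive}^{\kw}.G,\ d^{\kw}.\End\}$ with default $d$, and let $p$ always select $\mathit{alive}$. Take any pattern that guarantees progress and a fair run in which $q$ does not crash. By (C2), $q$ terminates only after $p$ has crashed. If $p$ crashes, the session has finitely many events other than $\tick$, so by progress $q$ does terminate. Thus $q$ detects the crash of $p$ perfectly. The authors of \cite{PNW23} suspected that their requirements might need a perfect failure detector. Theorem~\ref{thm:main} shows that no other choice of requirements avoids this. An analogous fact is known for terminating reliable broadcast \cite{DFG02}.

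\section{Conclusions}

We characterised the history-dependent failure patterns under which FTMPST guarantee progress and liveness. The six conditions are independent, and it suffices to check them on straight-line protocols. For local patterns, progress can be checked on a single link. Unreliable communication needs no accuracy in failure detection. Weak branching needs perfect detection and tolerates no loss of messages to live receivers.

Our necessity results concern patterns that see the history of a session and whether a crashing role is committed. A pattern that inspects the code can exploit a particular protocol, for instance one whose branches coincide. For such patterns we prove only sufficiency, and Proposition~\ref{prop:undecidable} rules out a decidable exact criterion for individual systems. Deadlocks between sessions remain a separate concern, as in \cite{PNW23}.

Branching under message loss therefore requires a change of the types or the semantics. It would be useful to find a large decidable class of global types in which receivers may safely end up in different branches. We also leave open the weakest conditions for the escape loops of \cite{BLP25}.

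\end{document}
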